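\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ho}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\title[The kernel and the low spectrum of the Casimir operator]{The kernel and the low spectrum of the Casimir operator of a Sasaki-Einstein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 58J50}
\keywords{Sasaki-Einstein manifolds, connections with torsion, Casimir operator, del Pezzo surfaces}

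\begin{abstract}
Agricola and Friedrich proved that the Casimir operator of a compact $5$-dimensional Sasaki-Einstein manifold has trivial kernel. We compute the low spectrum of this operator, in every dimension, from the holomorphic functions on the cone. We obtain the optimal bound for its second eigenvalue and extend the vanishing theorem to the dimensions $7$, $9$ and $11$, as well as to the optimal range of $\eta$-Einstein metrics. For quasi-regular Sasaki-Einstein manifolds, the vanishing theorem holds precisely in the dimensions $5,7,\ldots,33$ other than $17$. We also find the optimal spectral gap on nearly parallel $\mathrm{G}_2$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $(M,g,\nabla)$ be a compact Riemannian spin manifold with a metric connection whose torsion $\T$ is skew-symmetric and parallel. Its Casimir operator, introduced by Agricola and Friedrich in \cite{AF}, is
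\[
\Omega\ =\ (D^{1/3})^2-\frac1{16}\big(2\,\Scal^g+\|\T\|^2\big),\qquad D^{1/3}\ =\ D^g+\frac14\,\T .
\]
It generalizes the Casimir operator of a naturally reductive space, and it annihilates every $\nabla$-parallel spinor. On a Sasaki-Einstein manifold $\Omega$ is indefinite, so its kernel cannot be excluded by positivity. Nevertheless, by \cite[Thm 4.1]{AF} the kernel is trivial in dimension five, where the second eigenvalue is at least $17/4-\sqrt5$ (see also \cite[Thm 5.8]{Srni}). Later work on $(D^{1/3})^2$ concerns its first eigenvalue. A sharp estimate for $5$-dimensional Sasakian manifolds was found in \cite{AFK}, and a twistorial estimate for arbitrary parallel torsion in \cite{ABK}. Lower bounds for the first eigenvalue do not decide whether an indefinite operator has a kernel.

\smallskip\noindent
We treat Sasakian $\eta$-Einstein manifolds of any dimension $2m+1\geq5$. Below an explicit threshold, all eigenspinors of $\Omega$ come from homogeneous holomorphic functions on the cone (Theorem \ref{low}). As $M$ runs through the Sasaki-Einstein manifolds of dimension $2m+1$, the closure of the union of the spectra of $\Omega$ is exactly
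\[
\Big\{-\frac{m^2-1}{4}\Big\}\ \cup\ \Big[\,\frac{9+4m-m^2}{4}\,,\ \infty\Big).
\]
Thus the optimal bound in dimension five is $13/4$, and the kernel is trivial in the dimensions $5,7,9,11$. In no higher dimension is there a uniform gap around zero. We also determine the largest open set of scalar curvatures for which the kernel vanishes on all $\eta$-Einstein manifolds. In dimension five, the part of this set inside the interval $(-4,28)$ left undecided in \cite{AF} is $188/25<\Scal^g<28$.

\smallskip\noindent
From dimension $13$ on, the question becomes arithmetic. The kernel is trivial on every quasi-regular Sasaki-Einstein manifold of dimension at most $33$ and different from $17$. In dimension $17$ and in every odd dimension from $35$ on, we construct regular examples with non-trivial kernel (Theorem \ref{main}). The second construction uses the variation of the first Laplace eigenvalue over a moduli space of del Pezzo surfaces. One case remains open, that of \emph{irregular} manifolds in the dimensions $13$, $15$ and $19,21,\ldots,33$. There we show that the kernel is non-trivial exactly if the cone carries a holomorphic function of one of at most two explicit irrational degrees, but we do not know whether this can happen. The last section sharpens the other kernel theorem of \cite{AF}, on nearly parallel $\mathrm{G}_2$-manifolds, to an optimal spectral gap.

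\section{Schr\"odinger-Lichnerowicz type formulas on Sasakian manifolds}\noindent
Let $(M^{2m+1},g,\xi,\eta,\varphi)$ be a compact, connected Sasakian spin manifold with $m\geq2$. We choose local orthonormal frames $e_1,\ldots,e_{2m},\xi$ such that
\[
\varphi(X)=\nabla^g_X\xi,\qquad \varphi(e_{2a-1})=e_{2a},\qquad
\omega:=\tfrac12\,d\eta=\sum_{a=1}^m e_{2a-1}\wedge e_{2a}.
\]
The characteristic connection $\nabla$ has torsion $\T=\eta\wedge d\eta$ with $\|\T\|^2=4m$, and it preserves $\xi$, $\varphi$ and $\T$ (see \cite{FI}). We assume that $M$ is \emph{$\eta$-Einstein},
\[
\Ric^g\ =\ (2\kappa-2)\,g+2(m+1-\kappa)\,\eta\otimes\eta,\qquad \Scal^g\ =\ 4m\kappa-2m .
\]
Equivalently, the local leaf spaces of $\xi$ are K\"ahler-Einstein with Einstein constant $2\kappa$. The metric $g$ is Einstein if and only if $\kappa=m+1$.

The formulas of this section are Sasakian versions of classical K\"ahler identities (see \cite{Ki}). Formulas of this type on CR manifolds are due to Petit \cite{Pe} and Leitner \cite{Le}. We derive what we need, since the constants matter.

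Put $Z_a:=(e_{2a-1}-ie_{2a})/\sqrt2$. The spinor bundle has the parallel splitting
\[
\S\ =\ \S_0\oplus\ldots\oplus\S_m,\qquad \omega=-i\ell\ \text{ on }\S_k,\qquad \ell:=m-2k,
\]
in which $\S_0$ and $\S_m$ are line bundles. (In \cite{AF} these bundles are labelled by the eigenvalues of $\T$ instead.) Since $[\omega,Z_a]=2iZ_a$, Clifford multiplication by $Z_a$ raises $k$ by one, and multiplication by $\bar Z_a$ lowers it. We have $\T=2\,\xi\cdot\omega$, hence $\T^2=4\ell^2$. Let $\Delta_\T=\nabla^*\nabla$. The two expressions for $\Omega$ in \cite[Prop.~3.2]{AF} become
\begin{equation}\label{SL}
\Omega\ =\ (D^{1/3})^2-\frac{m\kappa}{2}\ =\ \Delta_\T+\frac{m\kappa}{2}-\ell^2\qquad\text{on }\S_k .
\end{equation}
The Lie derivative of spinors along the Killing field $\xi$ is $\Lie_\xi=\nabla^g_\xi-\omega/2=\nabla_\xi-\omega$. We introduce the symmetric operators $Q:=-i\Lie_\xi$ and
\[
D_H:=\sum_{i=1}^{2m}e_i\cdot\nabla_{e_i}=D_++D_-,\qquad
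D_+:=\sum_a Z_a\cdot\nabla_{\bar Z_a},\quad D_-:=\sum_a\bar Z_a\cdot\nabla_{Z_a}.
\]
The Dirac operator of $\nabla$ equals $D^{1/3}+\T/2$, so that $D^{1/3}=D_H+\xi\cdot\Lie_\xi$. The two summands anticommute. Therefore
\begin{equation}\label{split}
\Omega\ =\ D_H^2+Q^2-\frac{m\kappa}{2}.
\end{equation}
Next we use the non-negative operators
\[
P':=-\sum_a\nabla^2_{\bar Z_a,Z_a},\qquad P'':=-\sum_a\nabla^2_{Z_a,\bar Z_a},\qquad
\int_M\langle P''\psi,\psi\rangle=\int_M\sum_a|\nabla_{\bar Z_a}\psi|^2 .
\]

\begin{prop}\label{weitz}
On sections of $\S_k$ we have
\[
D_H^2\ =\ 2P''+4k\Big(\frac\kappa2+Q\Big)\ =\ 2P'+4(m-k)\Big(\frac\kappa2-Q\Big).
\]
In particular, $D_H^2$ preserves each $\S_k$, and $D_\pm^2=0$.
\end{prop}
\begin{proof}
Since $\nabla_\xi=i(Q-\ell)$, we have $\Delta_\T=P'+P''+(Q-\ell)^2$. Comparing (\ref{SL}) with (\ref{split}) gives
\[
D_H^2\ =\ P'+P''+m\kappa-2\ell Q .
\]
The connection $\nabla^t:=\nabla-\eta\otimes\omega$ is locally the pull-back of the spin connection of the leaf space. The curvatures are related by $R=R^t+d\eta\otimes\omega$. On horizontal vectors, the K\"ahler-Einstein condition reads $\sum_aR^t(e_{2a-1},e_{2a})=-2\kappa\varphi$, and $\varphi$ acts on spinors as $\omega/2$. Hence
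\[
\sum_aR(Z_a,\bar Z_a)\ =\ i\sum_aR(e_{2a-1},e_{2a})\ =\ i(2m-\kappa)\,\omega\ =\ (2m-\kappa)\,\ell .
\]
Moreover, $\T(Z_a,\bar Z_a)=2i\,\xi$. The Ricci identity now yields
\begin{equation}\label{diff}
P'-P''\ =\ (2m-\kappa)\,\ell-2im\,\nabla_\xi\ =\ 2mQ-\kappa\ell ,
\end{equation}
and both formulas follow.
\end{proof}

\noindent
The real or quaternionic structure of the spin representation defines a parallel antilinear bijection $\mathcal{C}:\S\to\S$. It commutes with $\omega$, $\Lie_\xi$, $D_H^2$ and $\Omega$. Consequently, it exchanges $\S_k$ and $\S_{m-k}$ and reverses the sign of $Q$.

Suppose now that $M$ is simply connected. An element $A\in\mathfrak{u}(m)$ acts on $\S_0$ by $-\frac12\mathrm{tr}_\C A$, and $\mathrm{tr}_\C R^t=-i\kappa\,d\eta$. Thus $\nabla^t-\frac{i\kappa}{2}\eta$ is flat on $\S_0$. We obtain a unit section $\psi_0$ of $\S_0$ with
\[
\nabla_X\psi_0=0\quad\text{for }X\perp\xi,\qquad Q\psi_0=\frac\kappa2\,\psi_0 .
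\]
This is one of the Sasakian quasi-Killing spinors of \cite{FK}. For $\kappa=m+1$ it is a Riemannian Killing spinor.

A function $f:M\to\C$ has \emph{charge} $q$ if $\xi(f)=iqf$. Define $\Box$ by $D_H^2(f\psi_0)=(\Box f)\,\psi_0$. If $f$ has charge $q$, then Proposition \ref{weitz} and (\ref{diff}) show that the Laplacian of $M$ satisfies $\Delta f=\Box f+(q^2+2mq)f$. Since $\Delta$ is real, we get
\begin{equation}\label{fun}
\Box\bar f=\overline{\Box f}+4mq\,\bar f,\qquad
\Omega(f\psi_0)=\Big(\Box f+\Big(q+\frac\kappa2\Big)^2f-\frac{m\kappa}2f\Big)\psi_0 .
\end{equation}
Let $\Ho_q$ be the space of functions of charge $q$ with $\Box f=0$, that is, with $\bar Z_a(f)=0$ for all $a$. These are the restrictions of the holomorphic functions of degree $q$ on the cone over $M$. By (\ref{fun}), $\Ho_q=0$ for $q<0$, and $\Ho_0=\C$.

For $c>0$, the $\mathcal{D}$-homothetic metric $c\,g+(c^2-c)\,\eta\otimes\eta$ is again Sasakian and $\eta$-Einstein. This deformation divides $\kappa$ and all charges by $c$. If $\kappa>0$, it produces an Einstein metric for $c$ equal to
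\[
t\ :=\ \frac{\kappa}{m+1}.
\]
In the Einstein case, a non-constant $f\in\Ho_q$ is a Laplace eigenfunction with eigenvalue $q^2+2mq$. The Lichnerowicz-Obata theorem then gives the following observation of Gauntlett, Martelli, Sparks and Yau.

\begin{prop}[\cite{GMSY}]\label{lich}
Let $M$ be simply connected and $\kappa>0$. Then $\Ho_q=0$ for $0<q<t$. Moreover, $\Ho_t\neq0$ if and only if $M$ is $\mathcal{D}$-homothetic to the round sphere.
\end{prop}

\section{The Casimir operator of a Sasakian $\eta$-Einstein manifold}\noindent
By (\ref{SL}), the operator $\Omega$ is positive if $\kappa<0$ or $\kappa>2m$. We therefore assume $0<\kappa\leq2m$, so that $t<2$. The fundamental group of $M$ is then finite, and the spectrum of $\Omega$ is contained in that of the universal covering. We set
\[
\lambda_0:=\frac{\kappa(\kappa-2m)}4,\qquad
\beta:=\begin{cases}4\kappa&\text{if }m=2,\\ \min\{4\kappa,\ 2(m-1)\,t\,(4-t)\}&\text{if }m\geq3.\end{cases}
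\]

\begin{thm}\label{low}
Let $M^{2m+1}$ be a compact, simply connected Sasakian $\eta$-Einstein manifold with $0<\kappa\leq2m$, and let $\Lambda<\beta$. Define $q\geq0$ and $p>0$ by
\[
q\,(q+\kappa)\ =\ \Lambda,\qquad p\,(p+4m-\kappa)\ =\ \Lambda .
\]
Then
\[
\dim\Ker(\Omega-\lambda_0-\Lambda)\ =\ 2\dim\Ho_q+4\dim\Ho_p ,
\]
where a term is omitted if its equation has no such solution. The eigenspace is spanned by the spinor fields $f\psi_0$, $\bar h\psi_0$ and $D_+(\bar h\psi_0)$, with $f\in\Ho_q$ and $h\in\Ho_p$, and by their images under $\mathcal{C}$.
\end{thm}
\begin{proof}
The operators $\Omega$ and $Q$ commute with each other, with $D_\pm$ and with the projections onto the bundles $\S_k$. Let $E=E_0\oplus\ldots\oplus E_m$ be a joint eigenspace of $\Omega$ and $Q$ on which $\Omega=\lambda_0+\Lambda$. By (\ref{split}), $D_H^2$ acts on $E$ as a number $d\geq0$. We put $x:=\kappa/2+Q$ and $y:=\kappa/2-Q$. Then (\ref{split}) and Proposition \ref{weitz} give
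\begin{equation}\label{ineq}
x+y=\kappa,\qquad \Lambda=d-xy,\qquad d\geq\max\{4kx,\ 4(m-k)y\}\quad\text{if }E_k\neq0 .
\end{equation}

Suppose that $d=0$. Since $x+y>0$, we have $E_k=0$ for $0<k<m$. The elements of $E_0$ are the spinors $f\psi_0$ with $f\in\Ho_{-y}$, and $\Lambda=-xy$ means that $-y=q$. The space $E_m$ is treated by applying $\mathcal{C}$. This case contributes $2\dim\Ho_q$.

From now on let $d>0$. Since $D_+D_-+D_-D_+=d$ and $D_\pm^2=0$, we have
\[
E\ =\ \bigoplus_{j=1}^m\big(F_j\oplus D_+F_j\big),\qquad F_j:=E_{j-1}\cap\Ker(D_-),
\]
and $D_+$ is injective on $F_j$. If $F_j\neq0$, we may apply (\ref{ineq}) with both $k=j$ and $k=j-1$. This gives
\begin{equation}\label{pair}
d\ \geq\ 4jx,\qquad d\ \geq\ 4(m+1-j)\,y .
\end{equation}

We first exclude $2\leq j\leq m-1$. Recall that $x+y=(m+1)t$. If $y\leq jt$, then $x\geq(m+1-j)t$ and
\[
\Lambda\ \geq\ x\,(4j-y)\ \geq\ j(m+1-j)\,t\,(4-t).
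\]
If $y\geq jt$, then $x\leq(m+1-j)t$, and $\Lambda\geq y\,(4(m+1-j)-x)$ leads to the same bound. As $j(m+1-j)\geq2(m-1)$, this contradicts $\Lambda<\beta$.

Next let $j=1$, and take $0\neq\bar h\psi_0\in F_1=E_0$. The function $h$ has charge $y$. If $y\leq0$, then $x\geq\kappa$ and $\Lambda\geq x(4-y)\geq4\kappa$, which is impossible. Hence $y>0$. By (\ref{fun}), $\Box h=(d-4my)\,h$, so $d\geq4my$. Assume that $d>4my$. Then $h\psi_0$ is another joint eigenspinor in $\S_0$, with $Q=\kappa/2+y$ and $D_H^2=d-4my>0$. The first inequality in (\ref{pair}), applied to this spinor, reads $d-4my\geq4(\kappa+y)$. Since $x<\kappa\leq2m$, we obtain
\[
\Lambda\ \geq\ 4\kappa+y\,(4m+4-x)\ >\ 4\kappa,
\]
again a contradiction. Thus $d=4my$, which means $h\in\Ho_y$ and $\Lambda=y(y+4m-\kappa)$, that is, $y=p$. Conversely, (\ref{fun}) shows that every $h\in\Ho_p$ yields such an eigenspinor. So $j=1$ contributes $2\dim\Ho_p$. Finally, $\mathcal{C}$ maps $D_+F_m=E_m$ to sections of $\S_0$ and exchanges the cases $j=m$ and $j=1$. Hence $j=m$ contributes the same amount.
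\end{proof}

\begin{NB}
On basic functions, the step $j=1$ is the Lichnerowicz-Matsushima estimate. Its variants for charged functions occur in physics as unitarity bounds (see \cite{EST}). Related estimates for differential forms are proved in \cite{HRW}.
\end{NB}

\noindent
To see which charges occur, we use the following theorem of Liu, Sano and Tasin. It builds on the work of Collins and Sz\'ekelyhidi \cite{CS}.

\begin{thm}[{\cite[Thm 1.4]{LST}}]\label{BP}
Let $m\geq2$ and $a_0,\ldots,a_{m+1}\geq2$. If
\[
1\ <\ \sum_i\frac1{a_i}\ <\ 1+\frac{m+1}{\max_i a_i},
\]
then the link of $z_0^{a_0}+\ldots+z_{m+1}^{a_{m+1}}=0$ carries a Sasaki-Einstein metric whose Reeb field is proportional to the field with weights $1/a_i$.
\end{thm}

\begin{exa}\label{dense}
These links are simply connected and spin. The holomorphic volume form of the cone has charge $m+1$ (see \cite{GMSY}). Hence $z_j$ has charge $(m+1)\,a_j^{-1}/(\sum_i a_i^{-1}-1)$. Choose the exponents $(2,2,a,\ldots,a,b)$ and put $r:=a/b$. The hypothesis of Theorem \ref{BP} becomes $(m-1)/m<r<2$, and the charge of $z_{m+1}$ is
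\[
\frac{(m+1)\,r}{m-1+r}.
\]
It takes every rational value in $(1,2)$. Including the powers of $z_{m+1}$, we obtain a dense set of charges in $[1,\infty)$.
\end{exa}

\begin{thm}\label{second}
Let $M^{2m+1}$ be a compact, simply connected Sasakian $\eta$-Einstein manifold with $0<\kappa\leq2m$. The smallest eigenvalue of $\Omega$ is $\lambda_0$, with multiplicity two. The next eigenvalue is at least
\[
\lambda_*\ :=\ \lambda_0+(m+2)\,t^2\ =\ \frac\kappa4\Big(\frac{(m+3)^2}{(m+1)^2}\,\kappa-2m\Big).
\]
Equality holds if and only if $M$ is $\mathcal{D}$-homothetic to the round sphere. For fixed $m$ and $\kappa$, the union of the spectra of all such manifolds is dense in $\{\lambda_0\}\cup[\lambda_*,\infty)$.
\end{thm}
\begin{proof}
We check that $\beta>(m+2)t^2$. The inequality $4\kappa>(m+2)t^2$ follows from $t<2$. The inequality $2(m-1)t(4-t)>(m+2)t^2$ is equivalent to $3mt<8(m-1)$. For $m\geq3$ this holds because $t\leq2m/(m+1)$.

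Theorem \ref{low} therefore describes the spectrum up to and including $\lambda_*$. We have $4m-\kappa\geq\kappa$ and $t(t+\kappa)=(m+2)t^2$, so the statements on the first two eigenvalues follow from Proposition \ref{lich}. By (\ref{fun}), $\lambda_0+q(q+\kappa)$ is an eigenvalue whenever $\Ho_q\neq0$, however large $q$ is. On the $\mathcal{D}$-homothetic deformations of Example \ref{dense}, these charges $q$ are dense in $[t,\infty)$.
\end{proof}

\noindent
The value $\lambda_0$ corresponds to the eigenvalue $\kappa^2/4$ of $(D^{1/3})^2$, which in dimension five is the bound of \cite{AFK}. The kernel of $\Omega$ vanishes as soon as $\lambda_0<0<\lambda_*$. On the other hand, by (\ref{fun}) an Einstein manifold with $\Ho_q\neq0$ acquires a kernel when it is deformed to $\kappa=2m(m+1)^2/(2q+m+1)^2$. We apply this with $q=0$, with $q=1$, and to Example \ref{dense}. This proves the following result.

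\begin{thm}\label{window}
The Casimir operator of a compact Sasakian $\eta$-Einstein spin manifold of dimension $2m+1\geq5$ has trivial kernel unless
\[
0\ \leq\ \kappa\ \leq\ \frac{2m(m+1)^2}{(m+3)^2}\qquad\text{or}\qquad\kappa=2m .
\]
The values of $\kappa$ for which a non-trivial kernel occurs are dense in this set, and they include $2m(m+1)^2/(m+3)^2$ and $2m$.
\end{thm}

\begin{exa}
In dimension five, $\Scal^g=8\kappa-4$. The kernel is trivial for $188/25<\Scal^g<28$, and neither bound can be improved. The Einstein case is $\Scal^g=20$.
\end{exa}

\section{The Casimir operator of a Sasaki-Einstein manifold}\noindent
We now put $\kappa=m+1$ and $t=1$. Then
\[
\lambda_0\ =\ -\frac{m^2-1}4,\qquad\lambda_*\ =\ \frac{9+4m-m^2}4 .
\]
The number $\lambda_*$ is positive for $m\leq5$ and negative for $m\geq6$. Theorem \ref{second} specializes as follows.

\begin{thm}\label{small}
On a compact Sasaki-Einstein spin manifold of dimension $5$, $7$, $9$ or $11$, the Casimir operator has trivial kernel. Every eigenvalue other than $\lambda_0$ is at least
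\[
\frac{13}4,\qquad 3,\qquad\frac94,\qquad 1,
\]
respectively, and these bounds are attained on the round spheres. In each odd dimension from $13$ on, there are compact Sasaki-Einstein manifolds on which $\Omega$ has eigenvalues arbitrarily close to zero.
\end{thm}

\noindent
Theorem \ref{low} still describes the kernel as long as $(m^2-1)/4<\beta$. For $m\geq3$ we have $\beta=\min\{4(m+1),6(m-1)\}$, so this condition means $m\leq16$. For $\Lambda=(m^2-1)/4$, the two quadratic equations have the solutions
\[
q_m\ :=\ \frac{\sqrt{2m(m+1)}-m-1}2,\qquad p_m\ :=\ \frac{\sqrt{10m^2-6m}-3m+1}2 .
\]
Here $q_m<1$ for $m\leq5$ and $p_m<1$ for $m\leq12$. In these ranges the corresponding spaces of holomorphic functions vanish by Proposition \ref{lich}.

\begin{prop}\label{arith}
On a compact, simply connected Sasaki-Einstein manifold of dimension $2m+1$ with $2\leq m\leq16$, we have
\[
\dim\Ker(\Omega)\ =\ 2\dim\Ho_{q_m}+4\dim\Ho_{p_m}.
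\]
\end{prop}

\noindent
Recall that $M$ is \emph{quasi-regular} if the flow of $\xi$ is periodic, and \emph{regular} if the resulting circle action is free.

\begin{thm}\label{main}
Let $m\geq2$. The Casimir operator has trivial kernel on every compact, quasi-regular Sasaki-Einstein spin manifold of dimension $2m+1$ if and only if
\[
m\ \leq\ 16\qquad\text{and}\qquad m\ \neq\ 8 .
\]
For $m=8$ and for every $m\geq17$, there is a simply connected, regular Sasaki-Einstein manifold of dimension $2m+1$ with $\Ker(\Omega)\neq0$.
\end{thm}
\begin{proof}
Let $m\leq16$ and $m\neq8$. We may assume that $M$ is simply connected. Let $\tau$ be the period of the flow of $\xi$. At time $\tau$, the lifted flow acts on spinors by $\pm1$. Since $Q\psi_0=\frac{m+1}2\psi_0$, we get $(m+1)\tau\in2\pi\mathbb{Z}$. Every charge lies in $(2\pi/\tau)\mathbb{Z}$ and is therefore rational.

For $m=6,\ldots,16$, the number $2m(m+1)$ takes the values
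\[
84,\ 112,\ 144,\ 180,\ 220,\ 264,\ 312,\ 364,\ 420,\ 480,\ 544 .
\]
Only the value for $m=8$ is a square. For $m=13,\ldots,16$, the number $10m^2-6m$ takes the values $1612$, $1876$, $2160$, $2464$, and none of them is a square. Thus each of $q_m$ and $p_m$ is either irrational or lies in $(0,1)$. By Proposition \ref{arith}, the kernel is trivial. The examples for $m=8$ and $m\geq17$ are constructed in the next section.
\end{proof}

\begin{NB}
For irregular manifolds with $6\leq m\leq16$ and $m\neq8$, Proposition \ref{arith} reduces the vanishing theorem to the question whether $q_m$, or for $m\geq13$ also $p_m$, is the degree of a holomorphic function on a Calabi-Yau cone with smooth link of dimension $2m+1$. In dimension $13$, for instance, this degree is $\sqrt{21}-7/2$. We leave this question open.
\end{NB}

\section{Explicit examples: Grassmannians and del Pezzo surfaces}\noindent
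Let $B$ be a compact K\"ahler-Einstein manifold of complex dimension $m$, with Einstein constant $2(m+1)$ and Fano index $I$. The unit circle bundle $M\to B$ of $K_B^{1/I}$ is a simply connected, regular Sasaki-Einstein spin manifold (see \cite{BG}). Its positive charges of holomorphic functions are multiples of $(m+1)/I$, and
\[
\Ho_{s(m+1)/I}\ =\ H^0\big(B,K_B^{-s/I}\big),\qquad s=0,1,2,\ldots
\]

\begin{exa}
For $B=\mathbb{CP}^1\times\mathbb{CP}^1$ we obtain the Stiefel manifold $\mathrm{V}_{4,2}$ studied in \cite[Section 5]{AF}. Here $I=2$ and $\dim\Ho_{3/2}=4$. By Theorem \ref{low}, the eigenvalues of $\Omega$ below $45/4$ are $-3/4$, $6$ and $9$, with multiplicities $2$, $8$ and $16$.
\end{exa}

\begin{exa}
The Grassmannian $B$ of $2$-planes in $\C^6$ has $m=8$ and $I=6$. Its $15$ Pl\"ucker coordinates have charge $9/6=q_8$. By Proposition \ref{arith}, the Casimir operator of this homogeneous $17$-dimensional manifold has a kernel of dimension $30$. This settles the case $m=8$ of Theorem \ref{main}.
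\end{exa}

\noindent
For $m\geq17$ we use functions of charge zero. Let $f$ be the pull-back of a function on $B$. By (\ref{fun}),
\begin{equation}\label{basic}
\Omega(f\psi_0)\ =\ \Big(\Delta_Bf-\frac{m^2-1}4f\Big)\psi_0 .
\end{equation}
We therefore need K\"ahler-Einstein manifolds with a prescribed Laplace eigenvalue.

\begin{prop}\label{dP}
For every $\mu\in(2,4)$ there is a smooth del Pezzo surface of degree two whose K\"ahler-Einstein metric, normalized by $\Ric^g=g$, has first non-zero Laplace eigenvalue $\mu$.
\end{prop}
\begin{proof}
The smooth del Pezzo surfaces of degree two are the double planes branched along smooth quartics, so they form a connected family. Each of them is K\"ahler-Einstein \cite{Ti} and has no non-zero holomorphic vector field. The metric is thus unique, and by the implicit function theorem it depends continuously on the quartic. Hence the first eigenvalues fill an interval. It suffices to show that its closure contains $2$ and $4$.

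Consider $S^2\times S^2=\mathbb{CP}^1\times\mathbb{CP}^1$ with the product of the unit metrics. Let $\Gamma_1$ and $\Gamma_2$ be the groups of order four generated by
\[
\Gamma_1:\ (z,w)\mapsto(iz,-iw),\qquad\quad
\Gamma_2:\ (z,w)\mapsto(-z,-w),\ \ (z,w)\mapsto(1/z,1/w).
\]
Both act by holomorphic isometries with isolated fixed points. The quotients $Y_1$ and $Y_2$ are K\"ahler-Einstein log del Pezzo surfaces of degree $8/4=2$. The surface $Y_1$ has two singular points of type $A_3$ and two of type $\frac14(1,1)$, while $Y_2$ has six of type $A_1$.

These are T-singularities, so each $Y_i$ has a $\mathbb{Q}$-Gorenstein smoothing \cite[Prop.~3.1]{HP}. Being K\"ahler-Einstein, $Y_i$ is K-polystable \cite{Be}, and its K\"ahler-Einstein metric is unique up to automorphisms \cite{BBEGZ}. By \cite[Thm 1.1]{LWX}, the K-polystable central fibre of a $\mathbb{Q}$-Gorenstein smoothing with K\"ahler-Einstein general fibres is the Gromov-Hausdorff limit of these fibres (for surfaces, see also \cite{OSS}). Thus $Y_1$ and $Y_2$ are limits of smooth K\"ahler-Einstein del Pezzo surfaces of degree two. The volume is constant along these degenerations. Under non-collapsed convergence with a lower Ricci bound, each Laplace eigenvalue converges to the corresponding eigenvalue of the limit \cite[Thm 7.9]{CC}.

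It remains to compute the first eigenvalue of $Y_i$, that is, the first positive eigenvalue of $S^2\times S^2$ on $\Gamma_i$-invariant functions. Let $u_1,u_2,u_3$ and $v_1,v_2,v_3$ be the Euclidean coordinates of the two spheres. The first positive eigenvalues of $S^2\times S^2$ are $2$, with eigenspace spanned by the $u_j$ and $v_j$, and $4$, with eigenspace spanned by the products $u_jv_k$. The group $\Gamma_1$ fixes $u_3$, so $Y_1$ has first eigenvalue $2$. The group $\Gamma_2$ acts on both spheres simultaneously by the half-turns about the three coordinate axes. It fixes no non-zero linear function, but it fixes $u_1v_1$. So $Y_2$ has first eigenvalue $4$.
\end{proof}

\begin{exa}
Let $m\geq17$. Then $(m-1)/8\geq2$, and we can write
\[
\frac{m-1}8\ =\ \mu+2j,\qquad 2\leq\mu<4,
\]
with an integer $0\leq j\leq m-2$. Let $\Sigma$ be the surface of Proposition \ref{dP} if $\mu>2$, and $\Sigma=S^2\times S^2$ if $\mu=2$. The product $B:=\Sigma\times(S^2)^{m-2}$ is K\"ahler-Einstein with $\Ric^g=g$, and $\mu+2j$ is one of its Laplace eigenvalues. After rescaling to the Einstein constant $2(m+1)$, this eigenvalue becomes $(m^2-1)/4$. By (\ref{basic}), the Casimir operator of the circle bundle over $B$ has a non-trivial kernel. This completes the proof of Theorem \ref{main}.
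\end{exa}

\section{The Casimir operator of a nearly parallel $\mathrm{G}_2$-manifold}\noindent
Let $(M^7,g,\omega^3)$ be a compact, connected nearly parallel $\mathrm{G}_2$-manifold, normalized by $d\omega^3=-4*\omega^3$, so that $\Ric^g=6g$. We recall the following facts from \cite[Section 7]{AF}. There is a real $\nabla$-parallel unit spinor $\psi_0$ with $\nabla^g_X\psi_0=\frac12X\cdot\psi_0$. The torsion form acts by $14/3$ on $\psi_0$ and by $-2/3$ on its orthogonal complement $\{X\cdot\psi_0\}$. The Casimir operator is $\Omega=(D^{1/3})^2-49/9$, and its kernel is the space of $\nabla$-parallel spinors \cite[Thm 7.1]{AF}. To bound the rest of its spectrum, we compare $D^g$ with the Laplacians on functions and on $1$-forms, as Friedrich did in \cite{Fr}.

Every eigenspace $E$ of $\Omega$ is invariant under $\T$ and $D^{1/3}$, hence under $D^g$. Let $\nu$ be its eigenvalue. Since $\Omega(f\psi_0)=(\Delta f)\,\psi_0$, the space $E$ contains a non-zero spinor $f\psi_0$ if and only if $\nu$ is an eigenvalue of $\Delta$ on functions. In that case $\nu=0$ or $\nu\geq7$ by the Lichnerowicz-Obata theorem, and $\nu=7$ occurs exactly on the round sphere.

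Otherwise, all spinors in $E$ are pointwise orthogonal to $\psi_0$. We choose a real eigenspinor $X\cdot\psi_0\in E$ of $D^g$ with eigenvalue $\lambda$, so that $\nu=(\lambda-1/6)^2-49/9$. The Killing equation gives
\[
D^g(X\cdot\psi_0)=\Big(dX+\delta X+\frac52X\Big)\cdot\psi_0,\qquad
D^g(dX\cdot\psi_0)=\Big(\delta dX-\frac32\,dX\Big)\cdot\psi_0 .
\]
As $dX\cdot\psi_0$ is orthogonal to $\psi_0$, the first formula yields $\delta X=0$ and $dX\cdot\psi_0=(\lambda-5/2)\,X\cdot\psi_0$. The second then yields $\Delta X=(\lambda+3/2)(\lambda-5/2)\,X$. On coclosed $1$-forms of an Einstein manifold, $\Delta$ is bounded below by twice the Einstein constant, here by $12$. Hence $\lambda\geq9/2$ or $\lambda\leq-7/2$, and in both cases $\nu\geq8$. After undoing the normalization, we arrive at the following statement.

\begin{thm}
On a compact nearly parallel $\mathrm{G}_2$-manifold, every non-zero eigenvalue of the Casimir operator is at least $\Scal^g/6$. This value is an eigenvalue if and only if the manifold is a round sphere.
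\end{thm}

\end{document}
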